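\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\scl}{\mathrm{scl}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of stability for magnetic Schr\"odinger operators]{A short proof of the stability estimates for the magnetic Schr\"odinger operator with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the estimates of Caro and Pohjola, according to which the magnetic field and the electric potential of a Schr\"odinger operator with rough coefficients depend logarithmically on the Cauchy data. No Hodge decomposition is needed, because the phase of the complex geometric optics solutions already provides a suitable gauge.
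\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Let $\Omega\subset\R^n$, with $n\ge3$, be a bounded non-empty open set. Nothing is assumed about its boundary. To potentials $A\in L^\infty(\Omega;\C^n)$ and $q\in L^\infty(\Omega)$, always extended by zero to $\R^n$, one associates the magnetic Schr\"odinger operator
\[
L_{A,q}u=-\Delta u-i\nabla\cdot(Au)-iA\cdot\nabla u+(A\cdot A+q)u
\]
and, on an open set $U$, the form
\[
Q^U_{A,q}(u,v)=\int_U(\nabla+iA)u\cdot(\nabla-iA)v+quv\,dx .
\]
The dot product and all pairings are complex bilinear. A function $u\in H^1(U)$ solves $L_{A,q}u=0$ in $U$ if $Q^U_{A,q}(u,\cdot)$ vanishes on $H^1_0(U)$. Since $Q^U_{A,q}(u,v)=Q^U_{-A,q}(v,u)$, the transpose of $L_{A,q}$ is $L_{-A,q}$.

Boundary values are defined by the quotient map $T$ from $H^1(\Omega)$ onto $X=H^1(\Omega)/H^1_0(\Omega)$, which carries the quotient norm. A solution $u$ in $\Omega$ has a magnetic normal derivative $N_{A,q}u\in X^*$, given by $\langle N_{A,q}u,Tv\rangle=Q^\Omega_{A,q}(u,v)$. The Cauchy data form the linear space
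\[
C_{A,q}=\{(Tu,N_{A,q}u):u\in H^1(\Omega),\ L_{A,q}u=0\}.
\]
They do not change when the gradient of a function in $C_0^\infty(\Omega)$ is added to $A$. The inverse problem therefore asks for $q$ and for the magnetic field $dA$, the $2$-form obtained by differentiating $A$, viewed as a $1$-form, in the sense of distributions. To discuss stability one writes $C_j=C_{A_j,q_j}$ and
\[
\dist(C_1,C_2)=\max_{j,k\in\{1,2\}}\ \sup_{\substack{(f,g)\in C_j\\ \|f\|_X=1}}\ \inf_{(f',g')\in C_k}\big(\|f-f'\|_X+\|g-g'\|_{X^*}\big).
\]

Uniqueness for this problem was first studied by Sun \cite{Su}, who adapted the method of Sylvester and Uhlmann \cite{SyU} under a smallness condition. That condition was removed in \cite{NSU}, and Krupchyk and Uhlmann \cite{KU} eventually reached bounded potentials. Logarithmic stability was obtained by Tzou \cite{Tz} for magnetic potentials in $W^{2,\infty}$, and by Caro and Pohjola \cite{CP} in the rough setting considered here. Both papers treat the electric potential by means of a Hodge decomposition, as does later work on related problems \cite{Po,BHL}. The estimates of \cite{CP} have recently been applied in \cite{ZDJ}. We know of no proof of them other than the original one, and our purpose is to give a simpler one.

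We use the classes of potentials of \cite{CP}. For $\eps\in(0,1)$ and $1\le r<\infty$ set
\[
|f|_{B^{2,r}_\eps}=\bigg(\int_{\R^n}\frac{\|f(\cdot+y)-f\|^r_{L^2(\R^n)}}{|y|^{n+r\eps}}\,dy\bigg)^{1/r},
\]
and for $r=\infty$ take the supremum of $|y|^{-\eps}\|f(\cdot+y)-f\|_{L^2(\R^n)}$. Put $\|f\|_{B^{2,r}_\eps}=\|f\|_{L^2}+|f|_{B^{2,r}_\eps}$. For a vector field, $|A|_{B^{2,r}_\eps}$ is the Euclidean norm of the seminorms of its components. Given $M\ge1$, let
\begin{align*}
\mathcal A(\Omega,M,\eps,r)&=\{A\in L^\infty(\Omega;\C^n):\|A\|_{L^\infty}+|A|_{B^{2,r}_\eps}\le M\},\\
\mathcal Q(\Omega,M)&=\{q\in L^\infty(\Omega):\|q\|_{L^\infty}\le M\}.
\end{align*}
Fix $\eta\in C_0^\infty(\R^n)$ with $\eta(\xi)=1$ for $|\xi|\le1$ and $\eta(\xi)=0$ for $|\xi|\ge2$. Let $\Delta_0=\eta(D)$ and $\Delta_j=\eta(2^{-j}D)-\eta(2^{1-j}D)$ for $j\ge1$. For $t\le0$, the norm of $B^{2,r}_t(\R^n)$ is the $\ell^r$ norm of the sequence $2^{jt}\|\Delta_jf\|_{L^2}$. Norms of forms are computed on their components.

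\begin{theorem}\label{th:magnetic}\sl
Let $M\ge1$, $\eps\in(0,1)$ and $r\in[1,\infty]$. Suppose that $A_1,A_2\in\mathcal A(\Omega,M,\eps,r)$, that $q_1,q_2\in\mathcal Q(\Omega,M)$, and that $\dist(C_1,C_2)\le e^{-\ell}$ for some $\ell>0$. Then
\[
\|dA_1-dA_2\|_{H^{-1}(\R^n)}\lesssim\ell^{-\eps^2/(12n)},
\]
and, for every $\delta\in(1-\eps,1)$,
\[
\|dA_1-dA_2\|_{B^{2,r}_{-\delta}(\R^n)}\lesssim\ell^{-\eps(\delta-1+\eps)/(12n)}.
\]
\end{theorem}

\begin{theorem}\label{th:electric}\sl
Under the hypotheses of Theorem \ref{th:magnetic}, for every $\lambda\in(0,1]$,
\[
\|q_1-q_2\|_{H^{-\lambda}(\R^n)}\lesssim\ell^{-\eps^3\lambda/(108n^3)}.
\]
If in addition $\|q_j\|_{B^{2,r}_\eps}\le M$ for $j=1,2$, then
\[
\|q_1-q_2\|_{B^{2,r}_0(\R^n)}\lesssim\ell^{-\eps^4/(108n^3)}.
\]
\end{theorem}

Throughout, the constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $n$, $\Omega$, $M$ and $\eps$, and on $\delta$ or $\lambda$ where these occur.

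Taking $\ell=|\log\dist(C_1,C_2)|$ gives Theorems 1.1 and 1.2 of \cite{CP} in full.\footnote{The hypothesis $|\log\dist(C_1,C_2)|^{-1}<c_0$ of \cite{CP} means that the distance is small, and is used there in that sense. Large distances carry no information. In a ball with $A_1=A_2=0$, for instance, the distance is infinite if $0$ is a Dirichlet eigenvalue of exactly one of the two operators.} The four exponents there are $c\eps^2/n$, $c\eps(\delta-1+\eps)/n$, $c\theta\eps^3\lambda/n^2$ and $c\theta\eps^4/n^2$, with $c$ universal and $\theta\in(0,2/n)$. We obtain them with $c=1/216$, and the endpoint $\theta=2/n$ is allowed.

Let us describe where the simplification comes from. From now on $A=A_1-A_2$ and $q=q_1-q_2$. The hard part of \cite{CP} is to isolate $q$ knowing only that $dA$ is small. It is done there by constructing a Hodge decomposition of $A$ in a ball, with $L^p$ elliptic regularity, a Friedrichs inequality and a compactness argument. The resulting gauge need not be Lipschitz, so gauge invariance has to be extended to cover it. The gauge must then be compared with the phase of the complex geometric optics solutions (CGOs).

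We use that phase itself as the gauge. For a smooth field $F$, the phase $\Phi$ solves $\zeta\cdot(\nabla\Phi+iF)=0$, where $\zeta\cdot\nabla$ is a Cauchy--Riemann operator. Differentiating this equation gives
\begin{equation}\label{eq:key}
\zeta\cdot\nabla(\p_k\Phi+iF_k)=i\sum_j\zeta_j(\p_jF_k-\p_kF_j).
\end{equation}
Thus \emph{all} the components of $\nabla\Phi+iF$ are controlled by $dF$. We take $F$ to be a mollification of $A$ and use $e^{-\Phi}$, with $\Phi$ cut off, as a test function in Green's formula. This one step makes the magnetic term small and also cancels the amplitude of the CGOs, which leaves the Fourier transform of $q$. The gauge is smooth and explicit, and neither the equations nor the solutions are transformed.

The remaining ingredients are known, although we prove all of them. The general scheme, Lemma \ref{lem:boundary} and the use of a cut-off on the gauge come from \cite{CP}. The CGOs are those of \cite{KU}, with rates as in \cite{CP}; as in \cite{DKSU}, we keep the complex direction fixed and let the amplitude vary. Lemma \ref{lem:ER} is due to Eskin and Ralston \cite{ER}, see also \cite{H}, and the passage from Fourier transforms to norms goes back to Alessandrini \cite{Al}. The closest antecedent of our choice of gauge is in uniqueness proofs for non-abelian potentials, where the gauge is built from solutions of transport equations; see Eskin \cite{E} and Ceki\'c \cite{Ce}. What we add is its quantitative use through \eqref{eq:key} and Proposition \ref{prop:integral}.

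Section \ref{sec:boundary} contains the integral estimate and Section \ref{sec:CGO} the CGOs. Theorems \ref{th:magnetic} and \ref{th:electric} are proved in Sections \ref{sec:magnetic} and \ref{sec:electric}. Section \ref{sec:solve} gives an elementary proof of the solvability result of \cite{KU} that is needed for the CGOs.

\section{From the Cauchy data to the interior}\label{sec:boundary}

Here we turn the bound on $\dist(C_1,C_2)$ into an integral estimate that contains an arbitrary gauge function. The hypotheses of Theorem \ref{th:magnetic} are in force for the rest of the paper, and $Q^U_j$, $L_j$, $N_j$ refer to the pair $(A_j,q_j)$. We fix $R$ with $\overline\Omega\subset\{|x|<R-2\}$ and put
\[
B'=\{|x|<R-1\},\qquad B=\{|x|<R\}.
\]

\begin{lemma}\label{lem:boundary}\sl
If $u,v\in H^1(\Omega)$ solve $L_{A_1,q_1}u=0$ and $L_{-A_2,q_2}v=0$ in $\Omega$, then
\[
|Q_1^\Omega(u,v)-Q_2^\Omega(u,v)|\lesssim e^{-\ell}\|u\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)}.
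\]
\end{lemma}

\begin{proof}
For any solution $u'$ of $L_2u'=0$ in $\Omega$,
\[
Q_1^\Omega(u,v)-Q_2^\Omega(u,v)=\langle N_1u-N_2u',Tv\rangle+Q_2^\Omega(u'-u,v).
\]
By the equation for $v$, the last term depends on $u'-u$ only through its trace. Hence the right-hand side is
\[
O\big(\|N_1u-N_2u'\|_{X^*}+\|Tu-Tu'\|_X\big)\|v\|_{H^1(\Omega)}.
\]
If $Tu\ne0$, the infimum of the bracket over $u'$ is at most $e^{-\ell}\|Tu\|_X$ by homogeneity, and the lemma follows.

If $Tu=0$, apply this to $u+su_0$ and let $s\to0$, where $L_1u_0=0$ and $Tu_0\ne0$. Such a $u_0$ exists. Indeed, $L_1(H^1_0(\Omega))$ has finite codimension in $H^{-1}(\Omega)$ by the Fredholm alternative, so it contains $L_1p$ for some harmonic polynomial $p\neq0$, and $p\notin H^1_0(\Omega)$.
\end{proof}

To two functions $u,v$ we associate the current
\[
J=v(\nabla+iA_1)u-u(\nabla-iA_2)v .
\]

\begin{proposition}\label{prop:integral}\sl
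Let $u,v\in H^1(B)$ solve $L_{A_1,q_1}u=0$ and $L_{-A_2,q_2}v=0$ in $B$. Then, uniformly in $\varphi\in C_0^\infty(B)$,
\[
\bigg|\int_Be^{-\varphi}\big(quv-(\nabla\varphi+iA)\cdot J\big)\,dx\bigg|\lesssim e^{-\ell}\|u\|_{H^1(B)}\|v\|_{H^1(B)}.
\]
\end{proposition}

\begin{proof}
For $w\in C^\infty(\overline B)$ and $U=B$ or $U=\Omega$, the product rule gives
\[
Q_1^U(u,wv)-Q_2^U(wu,v)=\int_Uwquv+(\nabla w-iAw)\cdot J\,dx .
\]
Take $U=B$ and $w=e^{-\varphi}$, so that the right-hand side is the integral in the statement. Since $w-1\in C_0^\infty(B)$, the equations for $u$ and $v$ show that the left-hand side is unchanged if $w$ is replaced by $1$. For $w=1$ the integrand vanishes outside $\Omega$. The integral therefore equals $Q_1^\Omega(u,v)-Q_2^\Omega(u,v)$, and Lemma \ref{lem:boundary} applies.
\end{proof}

\section{Complex geometric optics solutions}\label{sec:CGO}

This section provides the solutions to be inserted in Proposition \ref{prop:integral}. We first mollify the potentials and define the phase.

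The function $\omega(y)=\|f(\cdot+y)-f\|_{L^2}$ satisfies $\omega(y)\le\omega(z)+\omega(y-z)$. Averaging over the ball $|z-y/2|<|y|/2$ and using H\"older's inequality gives
\begin{equation}\label{eq:modulus}
\|f(\cdot+y)-f\|_{L^2}\lesssim|y|^\eps|f|_{B^{2,r}_\eps}.
\end{equation}
Let $\Psi\ge0$ be a smooth function of integral $1$ supported in the unit ball. For $0<\tau\le1$ write $f^\tau=\tau^{-n}\Psi(\cdot/\tau)*f$. Then $A_j^\tau\in C_0^\infty(B';\C^n)$ and
\begin{equation}\label{eq:mollify}
\|A_j-A_j^\tau\|_{L^2}\lesssim\tau^\eps,\qquad\|\p^\alpha A_j^\tau\|_{L^\infty}\lesssim\tau^{-|\alpha|}\quad(|\alpha|\le2).
\end{equation}

From now on $\zeta=\mu_1+i\mu_2$, with $\mu_1,\mu_2\in\R^n$ orthonormal, so that $\zeta\cdot\zeta=0$. By a $\zeta$-plane we mean a translate of the span of $\mu_1$ and $\mu_2$. For $f\in C_0^\infty(B)$ consider the Cauchy transform
\[
Sf(x)=\frac1{2\pi}\int_{\R^2}\frac{f(x-y_1\mu_1-y_2\mu_2)}{y_1+iy_2}\,dy .
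\]
It commutes with derivatives and satisfies $\zeta\cdot\nabla Sf=S(\zeta\cdot\nabla f)=f$. The function $Sf$ is $O(|x|^{-1})$ at infinity on each $\zeta$-plane, and it vanishes on the $\zeta$-planes that miss $B$. Moreover,
\begin{equation}\label{eq:S}
\|Sf\|_{L^\infty(\R^n)}\le R\|f\|_{L^\infty},\qquad\|Sf\|_{L^2(B)}\le2R\|f\|_{L^2}.
\end{equation}
The first bound holds because $y$ ranges over a disc of radius at most $R$. The second is Minkowski's inequality, since only $|y|\le2R$ contributes. The \emph{phase} of $F\in C_0^\infty(B';\C^n)$ is
\[
\Phi[F]=-iS(\zeta\cdot F),\qquad\text{so that}\qquad\zeta\cdot(\nabla\Phi[F]+iF)=0 .
\]

The correction terms are supplied by the next result, which is a version of \cite[Proposition 2.3]{KU} with uniform constants. It is proved in Section \ref{sec:solve}. We write $\|w\|_{\scl}=\|w\|_{L^2(B)}+h\|\nabla w\|_{L^2(B)}$.

\begin{proposition}\label{prop:solve}\sl
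There is $h_0\in(0,1)$, depending only on $M$ and $R$, with the following property. Let $\|A_0\|_{L^\infty},\|q_0\|_{L^\infty}\le M$ and $0<h\le h_0$. For all $f_0\in L^2(B)$ and $f\in L^2(B;\C^n)$ there is $\varrho\in H^1(B)$ such that
\[
e^{-x\cdot\zeta/h}L_{A_0,q_0}(e^{x\cdot\zeta/h}\varrho)=f_0+\nabla\cdot f\quad\text{in }B
\]
and $\|\varrho\|_{\scl}\lesssim h\|f_0\|_{L^2}+\|f\|_{L^2}$.
\end{proposition}

Everything we need about the CGOs is collected in the following statement.

\begin{proposition}\label{prop:CGO}\sl
Let $4R/\ell\le h\le h_0$ and $\tau=h^{1/3}$. Let $\xi\in\R^n$ satisfy $\zeta\cdot\xi=0$ and $|\xi|\le1/\tau$, and put $E=e^{-ix\cdot\xi+\Phi[A^\tau]}$. Then there are $u,v\in H^1(B)$ such that
\begin{gather}
\|uv-E\|_{L^1(B)}+\|hJ-2E\zeta\|_{L^1(B)}\lesssim\tau^\eps,\label{eq:product}\\
\|J\|_{L^{n/(n-1)}(B)}\lesssim h^{-2},\label{eq:current}
\end{gather}
and, uniformly in $\varphi\in C_0^\infty(B)$,
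\begin{equation}\label{eq:small}
\bigg|\int_Be^{-\varphi}\big(quv-(\nabla\varphi+iA)\cdot J\big)\,dx\bigg|\lesssim h.
\end{equation}
\end{proposition}

\begin{proof}
Consider the amplitudes $a_1=e^{-ix\cdot\xi+\Phi[A_1^\tau]}$ and $a_2=e^{-\Phi[A_2^\tau]}$, whose product is $E$. Let $(A_0,q_0,\zeta_0,a)$ stand for either $(A_1,q_1,\zeta,a_1)$ or $(-A_2,q_2,-\zeta,a_2)$. In both cases $\zeta_0\cdot(\nabla+iA_0^\tau)a=0$, and $|\p^\alpha a|\lesssim\tau^{-|\alpha|}$ for $|\alpha|\le2$ by \eqref{eq:mollify} and \eqref{eq:S}. With $A^\flat=A_0-A_0^\tau$ we get
\begin{align*}
e^{-x\cdot\zeta_0/h}L_{A_0,q_0}(e^{x\cdot\zeta_0/h}a)&=L_{A_0,q_0}a-2h^{-1}\zeta_0\cdot(\nabla+iA_0)a\\
&=g-2ih^{-1}a\,\zeta_0\cdot A^\flat-i\nabla\cdot(aA^\flat),
\end{align*}
where
\[
g=-\Delta a-i\nabla\cdot(aA_0^\tau)-iA_0\cdot\nabla a+(A_0\cdot A_0+q_0)a=O(\tau^{-2}).
\]
Proposition \ref{prop:solve} gives $\varrho$ with $L_{A_0,q_0}(e^{x\cdot\zeta_0/h}(a+\varrho))=0$ in $B$ and $\|\varrho\|_{\scl}\lesssim h\tau^{-2}+\tau^\eps\lesssim\tau^\eps$.

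We thus have solutions $u=e^{x\cdot\zeta/h}b_1$ and $v=e^{-x\cdot\zeta/h}b_2$ of the two equations in Proposition \ref{prop:integral}, with
\[
\|b_j-a_j\|_{L^2(B)}+h\|\nabla b_j\|_{L^2(B)}\lesssim\tau^\eps,\qquad\|b_j\|_{L^2(B)}\lesssim1.
\]
Now $uv=b_1b_2$ and
\[
hJ=2b_1b_2\,\zeta+h\big(b_2\nabla b_1-b_1\nabla b_2+i(A_1+A_2)b_1b_2\big),
\]
so \eqref{eq:product} follows from the Cauchy--Schwarz inequality. The Sobolev inequality gives $\|b_j\|_{L^{2n/(n-2)}(B)}\lesssim h^{-1}$, and H\"older's inequality then gives \eqref{eq:current}. Finally,
\[
e^{-\ell}\|u\|_{H^1(B)}\|v\|_{H^1(B)}\lesssim e^{-4R/h}h^{-2}e^{2R/h}\lesssim h,
\]
so \eqref{eq:small} follows from Proposition \ref{prop:integral}.
\end{proof}

\section{Stability for the magnetic field}\label{sec:magnetic}

We now prove Theorem \ref{th:magnetic}, using \eqref{eq:small} with $\varphi=0$. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The first lemma removes the phase from the leading term.

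\begin{lemma}\label{lem:ER}\sl
If $F\in C_0^\infty(B';\C^n)$ and $\xi\in\R^n$ satisfies $\zeta\cdot\xi=0$, then
\[
\int e^{-ix\cdot\xi+\Phi[F]}\,\zeta\cdot F\,dx=\zeta\cdot\widehat F(\xi).
\]
\end{lemma}

\begin{proof}
Put $\Phi=\Phi[F]$. On each $\zeta$-plane, $e^\Phi-1-\Phi$ is $O(|x|^{-2})$ at infinity, and
\[
\zeta\cdot\nabla(e^\Phi-1-\Phi)=-i(e^\Phi-1)\,\zeta\cdot F .
\]
By the divergence theorem on large discs, the right-hand side has integral zero over the plane. Since $e^{-ix\cdot\xi}$ is constant on $\zeta$-planes, Fubini's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dA}\sl
For all $\xi\in\R^n$ we have $|\widehat{dA}(\xi)|\lesssim\ell^{-\eps/3}\langle\xi\rangle^2$.
\end{lemma}

\begin{proof}
Since $|\widehat{dA}(\xi)|\lesssim|\xi|$, we may assume that $\ell\ge4R/h_0$. Take $h=4R/\ell$ and $\tau=h^{1/3}$. If $|\xi|>1/\tau$, the same trivial bound gives $|\widehat{dA}(\xi)|\lesssim\tau|\xi|^2$, which suffices.

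Let $|\xi|\le1/\tau$ and let $\mu_1\perp\xi$ be a unit vector. As $n\ge3$, there is a unit vector $\mu_2$ orthogonal to both. Multiplying \eqref{eq:small}, with $\varphi=0$, by $h$ and using \eqref{eq:product}, we find
\[
\bigg|\int E\,\zeta\cdot A\,dx\bigg|\lesssim\tau^\eps .
\]
By \eqref{eq:mollify}, replacing $A$ by $A^\tau$ in this integral, or in $\widehat A(\xi)$, costs $O(\tau^\eps)$. Lemma \ref{lem:ER} therefore yields $|\zeta\cdot\widehat A(\xi)|\lesssim\tau^\eps$. The same holds with $-\mu_2$ in place of $\mu_2$, so $|\mu_1\cdot\widehat A(\xi)|\lesssim\tau^\eps$.

The components of $\widehat{dA}(\xi)$ are $i(\xi_je_k-\xi_ke_j)\cdot\widehat A(\xi)$, and the vectors $\xi_je_k-\xi_ke_j$ are orthogonal to $\xi$. Hence $|\widehat{dA}(\xi)|\lesssim\tau^\eps|\xi|$.
\end{proof}

One interpolation lemma will give all four stability estimates.

\begin{lemma}\label{lem:interp}\sl
Let $t\le0$, $0<s-t\le1$ and $\kappa>0$. If $|\widehat f(\xi)|\lesssim\kappa\langle\xi\rangle^2$ for all $\xi$ and $\|\Delta_jf\|_{L^2}\lesssim2^{-js}$ for all $j\ge0$, then
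\[
\|f\|_{H^t(\R^n)}+\|f\|_{B^{2,r}_t(\R^n)}\lesssim\kappa^{(s-t)/(4n)},
\]
with a constant that also depends on $s-t$.
\end{lemma}

\begin{proof}
Put $\gamma=s-t$. Plancherel's theorem gives $\|\Delta_jf\|_{L^2}\lesssim\kappa2^{j(2+n/2)}$, and $s+2+n/2\le2n$. Therefore
\[
2^{js}\|\Delta_jf\|_{L^2}\lesssim\min(1,\kappa2^{2nj})\le\kappa^{\gamma/(4n)}2^{j\gamma/2}.
\]
Both norms are $\lesssim\sum_j2^{jt}\|\Delta_jf\|_{L^2}\lesssim\kappa^{\gamma/(4n)}\sum_j2^{-j\gamma/2}$.
\end{proof}

For $j\ge1$ the kernel of $\Delta_j$ has the form $2^{jn}k(2^j\cdot)$, where $k$ is a Schwartz function of integral zero. So \eqref{eq:modulus} implies
\begin{equation}\label{eq:LP}
\|\Delta_jf\|_{L^2}\lesssim2^{-j\eps}\|f\|_{B^{2,r}_\eps},\qquad j\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:magnetic}]
By \eqref{eq:LP}, $\|\Delta_jdA\|_{L^2}\lesssim2^{j(1-\eps)}$. In view of Lemma \ref{lem:dA}, we can apply Lemma \ref{lem:interp} to $dA$ with $\kappa=\ell^{-\eps/3}$ and $s=\eps-1$. The choices $t=-1$ and $t=-\delta$ give the two estimates.
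\end{proof}

\section{Stability for the electric potential}\label{sec:electric}

To prove Theorem \ref{th:electric} we use \eqref{eq:small} again, now with $\varphi$ equal to a truncated phase. Fix $\chi\in C_0^\infty(B)$ with $\chi=1$ on $B'$. The following lemma takes the place of the Hodge decomposition.

\begin{lemma}\label{lem:gauge}\sl
If $F\in C_0^\infty(B';\C^n)$ and $\varphi=\chi\Phi[F]$, then
\[
\|\nabla\varphi+iF\|_{L^\infty}\lesssim\|dF\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Put $\Phi=\Phi[F]$. Since $\p_k\Phi=-iS(\zeta\cdot\p_kF)$ and $F_k=S(\zeta\cdot\nabla F_k)$, we have the integrated form of \eqref{eq:key},
\[
\p_k\Phi+iF_k=iS\Big(\sum_j\zeta_j(\p_jF_k-\p_kF_j)\Big).
\]
By \eqref{eq:S}, $|\nabla\Phi+iF|\lesssim\|dF\|_{L^\infty}$ on all of $\R^n$.

Given $x\notin B'$, choose a unit vector $\nu$ orthogonal to $\mu_1$ and $\mu_2$ with $\nu\cdot x\ge0$. The segment from $x$ to $x+R\nu$ lies outside $B'$, so $F=0$ on it. The $\zeta$-plane through $x+R\nu$ misses $B$, so $\Phi(x+R\nu)=0$. Integrating $\nabla\Phi$ along the segment gives $|\Phi(x)|\lesssim\|dF\|_{L^\infty}$. The lemma follows, because
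\[
\nabla\varphi+iF=\chi(\nabla\Phi+iF)+\Phi\nabla\chi
\]
and $\nabla\chi=0$ on $B'$.
\end{proof}

\begin{lemma}\label{lem:q}\sl
For all $\xi\in\R^n$ we have $|\widehat q(\xi)|\lesssim\ell^{-\eps^3/(27n^2)}\langle\xi\rangle$.
\end{lemma}

\begin{proof}
Set
\[
\sigma=\ell^{-\eps/(6n)},\qquad h=\sigma^{2\eps/(3n)}=\ell^{-\eps^2/(9n^2)},\qquad\tau=h^{1/3}.
\]
The claim is that $|\widehat q(\xi)|\lesssim\tau^\eps\langle\xi\rangle$. Since $|\widehat q|\lesssim1$, we may assume that $|\xi|\le1/\tau$ and that $\ell$ is so large that $4R/\ell\le h\le h_0$. Then $\sigma\le h^3\le\tau$. Choose $\zeta$ with $\zeta\cdot\xi=0$, take $u,v$ from Proposition \ref{prop:CGO}, and let
\[
\varphi=\chi\Phi[A^\sigma].
\]
By \eqref{eq:S}, $|\varphi|\lesssim1$.

We first show that the magnetic term in \eqref{eq:small} is small. Lemma \ref{lem:dA} and Fourier inversion give
\[
\|dA^\sigma\|_{L^\infty}\lesssim\ell^{-\eps/3}\int\langle y\rangle^2|\widehat\Psi(\sigma y)|\,dy\lesssim\sigma^{2n}\sigma^{-n-2}\le\sigma .
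\]
Interpolating between $L^2$ and $L^\infty$ in \eqref{eq:mollify} gives $\|A-A^\sigma\|_{L^n}\lesssim\sigma^{2\eps/n}=h^3$. By Lemma \ref{lem:gauge},
\[
\|\nabla\varphi+iA\|_{L^n(B)}\lesssim\sigma+h^3\lesssim h^3 .
\]
Hence \eqref{eq:small}, \eqref{eq:current} and H\"older's inequality imply
\[
\bigg|\int_Be^{-\varphi}quv\,dx\bigg|\lesssim h+h^3h^{-2}\lesssim h .
\]

It remains to identify this integral. On $\Omega$ we have $\chi=1$, so \eqref{eq:product} gives
\[
\int_Be^{-\varphi}quv\,dx=\int_\Omega q\,e^{-ix\cdot\xi}e^{\Phi[A^\tau-A^\sigma]}\,dx+O(\tau^\eps).
\]
By \eqref{eq:S} and \eqref{eq:mollify}, the function $\Phi[A^\tau-A^\sigma]$ is uniformly bounded and has norm $O(\tau^\eps)$ in $L^2(B)$. The right-hand side is therefore $\widehat q(\xi)+O(\tau^\eps)$, and $|\widehat q(\xi)|\lesssim h+\tau^\eps\lesssim\tau^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:electric}]
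Apply Lemma \ref{lem:interp} to $q$ with $\kappa=\ell^{-\eps^3/(27n^2)}$, as Lemma \ref{lem:q} permits. Since $\|q\|_{L^2}\lesssim1$, we may take $(s,t)=(0,-\lambda)$, which gives the first estimate. Under the additional hypothesis, \eqref{eq:LP} allows $(s,t)=(\eps,0)$, which gives the second.
\end{proof}

\section{Solving the conjugated equation}\label{sec:solve}

It remains to prove Proposition \ref{prop:solve}. As in \cite{KU}, it follows by duality from a Carleman estimate with a gain of two derivatives. That estimate is due to Salo and Tzou \cite{ST} and uses the convexified weights of \cite{KSU}. For the weight needed here it has a short proof by the standard device of factoring the Laplacian; compare \cite{Ch}.

After a rotation we may assume that $\mu_1=e_1$. Write $x=(x_1,x')$ and set
\[
K=(80M^2)^2,\qquad h_0=\frac1{2KR},\qquad\psi(x_1)=\frac{x_1}h+\frac{Kx_1^2}2 .
\]
For $h\le h_0$ and $|x_1|\le R$ we have $|\psi'|\le2/h$. In this section $\|\cdot\|$ is the norm of $L^2(\R^n)$, and $\|g\|_*=\|(h^{-2}-\Delta)^{-1/2}g\|$. Thus
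\begin{equation}\label{eq:star}
\|f_0+\nabla\cdot f\|_*\le h\|f_0\|+\|f\| .
\end{equation}

\begin{lemma}\label{lem:Carleman}\sl
If $\|A_0\|_{L^\infty},\|q_0\|_{L^\infty}\le M$ and $0<h\le h_0$, then
\[
\|w\|_{\scl}\le\|e^\psi L_{A_0,q_0}(e^{-\psi}w)\|_*,\qquad w\in C_0^\infty(B).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=(-\Delta_{x'})^{1/2}$ and $z=(\p_1-\psi'+\Lambda)w$. Then $z$ vanishes for $|x_1|\ge R$, and
\[
e^\psi\Delta(e^{-\psi}w)=(\p_1-\psi'-\Lambda)z .
\]
Expanding the square and integrating by parts in $x_1$ gives
\[
\|z\|^2=\|\p_1w\|^2+\|(\Lambda-\psi')w\|^2+K\|w\|^2 .
\]
In particular $h\|\Lambda w\|\le h\|z\|+2\|w\|$, and so
\[
\|w\|_{\scl}\le3\|w\|+2h\|z\|\le5K^{-1/2}\|z\| .
\]
The symbol $i\xi_1-h^{-1}-|\xi'|$ has modulus at least $(h^{-2}+|\xi|^2)^{1/2}$. Together with \eqref{eq:star}, this gives
\[
\|z\|\le\|(\p_1-h^{-1}-\Lambda)z\|_*\le\|e^\psi\Delta(e^{-\psi}w)\|_*+hKR\|z\| .
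\]
Since $hKR\le1/2$, we conclude that $8M^2\|w\|_{\scl}\le\|e^\psi\Delta(e^{-\psi}w)\|_*$. The remaining part of the operator is
\[
e^\psi(L_{A_0,q_0}+\Delta)(e^{-\psi}w)=-i\nabla\cdot(A_0w)-iA_0\cdot\nabla w+(2i\psi'e_1\cdot A_0+A_0\cdot A_0+q_0)w .
\]
By \eqref{eq:star}, its $\|\cdot\|_*$ norm is at most $7M^2\|w\|_{\scl}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solve}]
Write $e^\psi=m\,e^{x\cdot\zeta/h}$, where $m=e^{Kx_1^2/2-ix\cdot\mu_2/h}$. Multiplication by $m$ or by $m^{-1}$ is bounded for $\|\cdot\|_{\scl}$, uniformly in $h$. Let $P=e^\psi L_{-A_0,q_0}e^{-\psi}$. By Lemma \ref{lem:Carleman}, applied to $-A_0$, every $w\in C_0^\infty(B)$ satisfies
\[
|\langle f_0+\nabla\cdot f,\,m^{-1}w\rangle|\lesssim\big(\|f_0\|_{L^2}+h^{-1}\|f\|_{L^2}\big)\|Pw\|_* .
\]
The Hahn--Banach theorem gives $\tilde\varrho\in H^1(\R^n)$ such that
\[
\langle Pw,\tilde\varrho\rangle=\langle f_0+\nabla\cdot f,\,m^{-1}w\rangle\quad\text{for all }w\in C_0^\infty(B)
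\]
and $h^{-1}\|\tilde\varrho\|+\|\nabla\tilde\varrho\|\lesssim\|f_0\|_{L^2}+h^{-1}\|f\|_{L^2}$. The identity says that $m\,e^{-\psi}L_{A_0,q_0}(e^\psi\tilde\varrho)=f_0+\nabla\cdot f$ in $B$. Hence $\varrho=m\tilde\varrho$ has the required properties.
\end{proof}

\end{document}
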